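\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ini}{in}

\title{\bf Logarithmic embeddings and initial forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F.~Kato's criterion for a normal crossing variety to
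admit a logarithmic embedding. Taking initial forms places the local log
structures inside a single sheaf, where they are equal on overlaps. The theorem
of Kawamata--Namikawa on log structures of semistable type follows at once.
\end{abstract}

\section{Introduction}
Let $X$ be a {\it normal crossing variety} over a field $k$, that is, a variety
which is formally a union of coordinate hyperplanes at each closed point
(Definition \ref{ncv}). Its components may be singular, and it need not be
proper. The sheaf $\cT^1_X=\cExt^1_{\cO_X}(\Omega^1_{X/k},\cO_X)$ is a line
bundle on the singular locus $D$ of $X$.

This line bundle obstructs both {\it embeddings} and {\it smoothings} of $X$. If
$X$ is a divisor in a smooth variety, the normal bundle extends $\cT^1_X$ to $X$.
If $X$ is a fiber of a semistable degeneration, then $\cT^1_X\cong\cO_D$; this is
Friedman's condition of {\it $d$-semistability} \cite{Fri}.

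Log geometry \cite{KKato} explains what these necessary conditions mean. An
embedding of $X$ as a divisor induces a log structure on $X$. Following
Steenbrink \cite{Ste}, one speaks of a {\it logarithmic embedding} when $X$ is
given a log structure which arises in this way \'etale locally (Definition
\ref{embtype}). Our aim is a simple proof of the main theorem of F.~Kato's paper
\cite{FKato} (see also \cite{FKato2}).

\begin{introthm}[Theorem \ref{main}]
A normal crossing variety $X$ admits a logarithmic embedding if and only if
$\cT^1_X$ is the restriction to $D$ of a line bundle on $X$.
\end{introthm}

As in \cite{FKato}, we also obtain the following result, which is due to
Kawamata and Namikawa \cite{KN} for complex spaces.

\begin{introthm}[Theorem \ref{main2}]
A normal crossing variety carries a log structure of semistable type if and only
if it is $d$-semistable.
\end{introthm}

The difficulty is that the local log structures have automorphisms, so it is not
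clear how to glue them. Kato factors each transition function of the line bundle
into one unit for each branch of $X$, and builds from these factors a compatible
system of gluing isomorphisms. Olsson \cite{Ols} extended the results to
families. Schr\"oer and Siebert \cite{SS}, who allow toroidal crossings, form the
gerbe of local log structures, identify its band with the kernel of
$\cO_X^\times\to\cO_D^\times$, and study its class in $H^2$. Log structures over
the log point are classified by means of extensions of abelian sheaves in
\cite{GS,CR}.

We avoid gluing isomorphisms altogether. Let $\cL$ be the line bundle which is to
be the conormal bundle, and embed a piece of $X$ as a divisor $F=0$ in a smooth
variety. Initial forms along the components of this divisor identify the induced
log structure with a {\it subsheaf} of the sheaf of rational sections of
$\bigoplus_d\cL^{\otimes d}$. The subsheaf is generated by the initial forms of
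the divisors of $F$. These can be seen modulo $F^2$, and the neighborhood
$F^2=0$ is what a section of $\cT^1_X\otimes\cL$ describes. So the local
subsheaves coincide. The proof has no cocycle condition or gerbe, no computation
or factorization of automorphisms, and no formula for the transition functions of
$\cT^1_X$.

Several ingredients have earlier sources. The relation between $\cT^1$ and
square-zero extensions is classical \cite{LS}. The principle that the log
structure of a semistable fiber is determined by an infinitesimal neighborhood is
due to Illusie \cite[A.4]{Nak}; it was generalized by Kisin and by Ruddat (see
\cite{Rud}). Felten, Filip and Ruddat \cite[\S5]{FFR} relate log structures to
$\cT^1_X$ through first order deformations, and our ``only if'' argument is in
the same spirit; the line bundle used there is Kato's. Restriction to a dense
open set is used in \cite{SS} to control automorphisms. Our contribution is the
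construction by initial forms (Lemma \ref{key}). None of these earlier results is
assumed below.

In \S2 we fix local coordinates, and in \S3 we recall how $\cT^1_X$ describes
first order neighborhoods. Both sections are standard. The first theorem is
proved in \S4 and the second in \S5.

\medskip
{\sc Conventions}: Sheaves live on the \'etale site, and their stalks are taken
at geometric points. Monoids are commutative with unit. Differentials are taken
over $k$.

\section{Normal crossing varieties}
The field $k$ is arbitrary.

\begin{dfn}\label{ncv}
A {\it normal crossing variety} of dimension $n-1$ is a connected, separated,
geometrically reduced $k$-scheme $X$ of finite type whose complete local ring at
each closed point $p$ is $k$-isomorphic to
$k(p)[[T_1,\ldots,T_n]]/(T_1\cdots T_l)$ for some $l=l(p)$ with $1\le l\le n$. We
write $D$ for its singular locus, with the reduced structure.
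\end{dfn}

\begin{dfn}
A {\it local embedding} of $X$ consists of an \'etale morphism $U\to X$ and a
closed immersion $U\subset V$ into a smooth $k$-scheme, with the following
property. Near each point of $U$ there are \'etale coordinates $Z_1,\ldots,Z_n$
on $V$ (functions defining an \'etale map to $\mathbf{A}^n_k$) such that the
ideal $\cI$ of $U$ is generated by $Z_1\cdots Z_l$ for some $l$.
\end{dfn}

\begin{lem}\label{cover}
A normal crossing variety $X$ is covered by local embeddings.
\end{lem}

\begin{proof}
Two pointed $k$-schemes of finite type with $k$-isomorphic complete local rings
have a common \'etale neighborhood \cite[Corollary 2.6]{Art}. So each closed
point $p$ has an \'etale neighborhood $U$ which is \'etale over
$H\otimes_kk(p)$, where $H=\{T_1\cdots T_l=0\}\subset\mathbf{A}^n_k$. As $U$ is
geometrically reduced, the subfield $k(p)$ of $\Gamma(U,\cO_U)$ is separable over
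$k$. Hence $U$ is \'etale over $H$. Finally, an \'etale scheme over a closed
subscheme is Zariski locally the restriction of an \'etale scheme over the
ambient scheme \cite[I, Proposition 8.1]{SGA}. Applied to
$H\subset\mathbf{A}^n_k$, this provides $V$.
\end{proof}

A local embedding {\it at} a geometric point $x$ of $X$ is one with a chosen lift
of $x$ to $U$. In this situation we always write
\[
R=\cO_{V,x},\qquad I=\cI_x=(F),\qquad F=Z_1\cdots Z_l,\qquad A=\cO_{X,x}=R/I,
\]
omitting from $F$ the coordinates which do not vanish at $x$. Thus
$Z_1,\ldots,Z_l$ are pairwise non-associate primes of the regular local ring $R$,
and $A$ is reduced. For a second local embedding at $x$ (possibly the same one
with another lift of $x$) we write $V'$, $R'$, $I'$, and so on.

\section{First order neighborhoods}
Let $\cL$ be a line bundle on $X$. An {\it $\cL$-embedding} is a local embedding
together with an isomorphism $\cI/\cI^2\cong\cL|_U$. Its conormal sequence
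\begin{equation}\label{conormal}
0\longrightarrow\cL|_U\longrightarrow\Omega^1_V|_U\longrightarrow\Omega^1_U
\longrightarrow0
\end{equation}
is exact on the left because $U$ is reduced and generically smooth. It therefore
defines a section $\theta_V$ of $\cExt^1(\Omega^1_X,\cL)=\cT^1_X\otimes\cL$ over
$U$. At a geometric point $x$ we also have an extension of $k$-algebras
\begin{equation}\label{thick}
0\longrightarrow\cL_x\longrightarrow R/I^2\longrightarrow A\longrightarrow0.
\end{equation}
Isomorphisms of extensions are required to be the identity on both ends.

\begin{lem}\label{tone}
{\rm(a)} The sheaf $\cT^1_X\otimes\cL$ is an invertible $\cO_D$-module. Locally,
its generators are exactly the classes $\theta_V$ of $\cL$-embeddings.

{\rm(b)} Two $\cL$-embeddings at $x$ have the same germ
$\theta_{V,x}=\theta_{V',x}$ if and only if their extensions \eqref{thick} are
isomorphic.
\end{lem}

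\begin{proof}
(a) Shrinking the local embeddings of Lemma \ref{cover}, we can cover $X$ by
$\cL$-embeddings. Applying $\cHom(-,\cL)$ to \eqref{conormal} shows that
$\theta_V$ generates $\cT^1_X\otimes\cL$ over $U$, and that its annihilator is
generated by the partial derivatives $F/Z_1,\ldots,F/Z_l$ of $F$. These
squarefree monomials generate the ideal of $D$. Any other generator is locally
$u\theta_V$ with $u\in\cO_X^\times$, and is obtained by rescaling the isomorphism
$\cI/\cI^2\cong\cL|_U$.

(b) Put $B=R/I^2$ and $E=\Omega^1_R\otimes_RA$. The germ
$\theta_{V,x}\in\Ext^1_A(\Omega^1_A,\cL_x)$ is the isomorphism class of the module
extension $0\to\cL_x\to E\to\Omega^1_A\to0$. So it suffices to recover each of
the extensions $B$ and $E$ from the other. We have $E=\Omega^1_B\otimes_BA$,
since $d(I^2)\subset I\Omega^1_R$. In the other direction,
$g\mapsto(g\bmod I,\,dg)$ is a $k$-algebra homomorphism
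\[
B\longrightarrow\{(a,e)\in A\times E\ :\ e\text{ maps to }da\in\Omega^1_A\},
\]
where $(a,e)(a',e')=(aa',ae'+a'e)$. It is a morphism of extensions of $A$ by
$\cL_x$, hence an isomorphism.
\end{proof}

\section{Logarithmic embeddings}
For a local embedding $\iota\colon U\subset V$, let $\cN_V\subset\cO_V$ be the
multiplicative sheaf of functions which are invertible outside $U$. Let
$\cM_V\to\cO_U$ be the pull-back of this log structure to $U$
\cite[(1.4)]{KKato}. Since $\iota^{-1}\cO_V^\times\to\cO_U^\times$ is surjective
with kernel $1+\iota^{-1}\cI$, we have
$\cM_V=\iota^{-1}\cN_V/(1+\iota^{-1}\cI)$. On stalks,
\begin{equation}\label{stalk}
\cM_{V,x}=\{uZ_1^{a_1}\cdots Z_l^{a_l}\ :\ u\in R^\times,\ a_i\in\mathbf{N}\}
\big/(1+I),
\end{equation}
and the structure map to $A$ is reduction modulo $I$.

\begin{dfn}[\cite{Ste,FKato}]\label{embtype}
A log structure $\cM$ on $X$ is of {\it embedding type} if $X$ is covered by
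local embeddings $U\subset V$ for which there are isomorphisms of log structures
$\cM|_U\cong\cM_V$. The pair $(X,\cM)$ is then a {\it logarithmic embedding}.
\end{dfn}

\begin{rem}
In \cite{FKato} this definition is phrased with ``local charts''. These are
simple normal crossing divisors $U$ in smooth affine schemes $V$, whose
components are principal and pass through a closed point which is alone in its
fiber over $X$. The notion is the same. A local embedding becomes such a chart
after shrinking $V$ around any closed point of $U$. Conversely, at a closed point
of a chart, the equations of the components through that point extend to a
regular system of parameters. This is a system of \'etale coordinates, since the
residue field is separable over $k$ by the proof of Lemma \ref{cover}.
\end{rem}

\begin{thm}[F.~Kato]\label{main}
A normal crossing variety $X$ admits a logarithmic embedding if and only if
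$\cT^1_X$ is the restriction to $D$ of a line bundle on $X$.
\end{thm}

The proof rests on one construction. Given a line bundle $\cL$, define a sheaf of
rings $\cS$ on $X$ by
\[
\cS(W)=\prod_{\eta}\ \bigoplus_{d\ge0}\cL(\eta)^{\otimes d}
\qquad(W\to X\text{ \'etale}),
\]
where $\eta$ runs over the generic points of $W$ and $\cL(\eta)$ is the fiber of
$\cL$ at $\eta$. This is the sheaf of rational sections of
$\bigoplus_d\cL^{\otimes d}$. Its stalk $\cS_x$ is the same product, taken over
the minimal primes $\eta$ of $A$. Its part of degree zero is the sheaf of rational
functions, which contains $\cO_X$.

Let $U\subset V$ be an $\cL$-embedding. At a generic point $\eta$ of $U$, the
Zariski local ring of $V$ is a discrete valuation ring whose maximal ideal
$\mathfrak m$ is generated by $\cI$. An element $g$ of order $d$ in this ring has
an {\it initial form}, namely its nonzero class
\[
\ini_\eta(g)\in\mathfrak m^d/\mathfrak m^{d+1}=\cL(\eta)^{\otimes d}.
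\]
Initial forms are multiplicative, commute with \'etale localization, and equal
$1$ on $1+\cI$. So $g\mapsto(\ini_\eta(g))_\eta$ is a homomorphism of sheaves of
monoids
\[
\ini\colon\cM_V\longrightarrow\cS|_U .
\]
Its component of degree zero is the structure map $g\mapsto g|_U$.

\begin{lem}\label{key}
The map $\ini$ is injective. For an $\cL$-embedding at $x$, the submonoid
$\ini(\cM_{V,x})$ of $\cS_x$ depends only on the germ $\theta_{V,x}$.
\end{lem}

\begin{proof}
Suppose that two monomials $g,h$ as in \eqref{stalk} have the same initial forms.
They have the same order along each $Z_i$, so $g=uh$ with $u\in R^\times$.
Cancelling $\ini_\eta(h)$, we find that $u=1$ at every generic point of
$\Spec A$. As $A$ is reduced, $u\in1+I$. This proves injectivity.

For the second assertion it suffices, by Lemma \ref{tone}(b), to describe the
image in terms of the extension $0\to\cL_x\to B\to A\to0$ alone, where $B=R/I^2$.
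By \eqref{stalk}, the image is generated by the elements $\ini(g)$ with $g\in R$
dividing $F$. If $b\in B$ is the class of an element $g\in R$, then
\[
g\text{ divides }F\iff F\in(g,F^2)\iff\cL_x\subset bB,
\]
because $1-cF$ is a unit for every $c\in R$. Such a $g$ has order $0$ or $1$ at
each minimal prime $\eta$ of $A$. So $\ini_\eta(g)$ can be read from $b$ and the
localized extension
\[
0\longrightarrow\cL(\eta)\longrightarrow B_\eta\longrightarrow A_\eta
\longrightarrow0:
\]
it is the image of $b$ in the field $A_\eta$ if that image is nonzero, and
otherwise it is $b$ itself, regarded as an element of $\cL(\eta)$. This is the
required description.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An isomorphism $\cL^{-1}|_D\cong\cT^1_X$ is the same thing as a global generator
of $\cT^1_X\otimes\cL$.

Suppose first that $\theta$ is such a generator. By Lemma \ref{tone}(a), $X$ is
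covered by $\cL$-embeddings $U\subset V$ with $\theta_V=\theta|_U$. By Lemma
\ref{key}, the subsheaves $\ini(\cM_V)\subset\cS|_U$ have equal stalks on all
overlaps $U\times_XU'$. They are therefore the restrictions of one subsheaf of
monoids $\cM\subset\cS$. Under the isomorphisms $\ini\colon\cM_V\to\cM|_U$, the
projection of $\cS$ to degree zero corresponds to the structure maps
$\cM_V\to\cO_U$. So this projection sends $\cM$ into $\cO_X$ and makes it a log
structure of embedding type.

Conversely, let $\cM$ be of embedding type, and fix a covering by local
embeddings with isomorphisms $\cM|_U\cong\cM_V$. Each monoid
$\cM_x/\cO_{X,x}^\times\cong\mathbf{N}^l$ has a distinguished element
$(1,\ldots,1)$, the sum of its irreducible elements. Let $\cP\subset\cM$ be the
sheaf of sections having this class at every point. By \eqref{stalk}, $\cP|_U$
consists of the generators of $\cI$ modulo $1+\cI$, that is, of the generators of
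$\cI/\cI^2$. Thus $\cP$ is the $\cO_X^\times$-torsor of generators of a line
bundle $\cL$, and each member of our covering becomes an $\cL$-embedding. It
remains to show that the generators $\theta_V$ of $\cT^1_X\otimes\cL$ agree on
overlaps.

Take two members $V,V'$ of the covering at a point $x$. Choose
$G_1,\ldots,G_n\in R$ with the same images in $A$ as the coordinates
$Z'_1,\ldots,Z'_n\in R'$; for $i\le l$, do so by taking for $G_i$ a representative
of the element of $\cM_x$ defined by $Z'_i$. Since $R'$ is formally \'etale over
$k[Z'_1,\ldots,Z'_n]$, the map $R'\to A$ lifts to a $k$-algebra homomorphism
\[
R'\longrightarrow R/I^2,\qquad Z'_i\longmapsto G_i .
\]
It sends $F'=Z'_1\cdots Z'_l$ to $G_1\cdots G_l$. These two products represent
the same element of $\cP_x$, hence the same generator of $\cL_x$. We thus obtain
a homomorphism $R'/I'^2\to R/I^2$ which is the identity on $\cL_x$ and on $A$,
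that is, an isomorphism of extensions. By Lemma \ref{tone}(b),
$\theta_{V,x}=\theta_{V',x}$.
\end{proof}

\section{Logarithmic semistable reductions}
For a log structure $\cM$ of embedding type, let $\cP\subset\cM$ be the torsor
defined in the proof above.

\begin{dfn}[cf.\ \cite{KN,FKato}]
The log structure $\cM$ is of {\it semistable type} if $\cP$ has a global section.
\end{dfn}

Equivalently, the diagonal section $(1,\ldots,1)$ of
$\cM^{\rm gp}/\cO_X^\times$ lifts to $\cM^{\rm gp}$, which is the formulation in
\cite{FKato}. A section of $\cP$ defines a morphism from $(X,\cM)$ to the
standard log point, called a {\it logarithmic semistable reduction}.

\begin{thm}[Kawamata--Namikawa, F.~Kato]\label{main2}
A normal crossing variety $X$ carries a log structure of semistable type if and
only if $\cT^1_X\cong\cO_D$.
\end{thm}

\begin{proof}
If $\cP$ has a section, the associated line bundle $\cL$ is trivial, and we have
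shown that $\cT^1_X\cong\cL^{-1}|_D$. Conversely, if $\cT^1_X\cong\cO_D$,
construct $\cM\subset\cS$ as above with $\cL=\cO_X\,t$ free of rank one. The
global section $t$ of $\cS$ is locally the initial form of a generator of $\cI$.
It is therefore a section of $\cP$.
\end{proof}

\begin{exa}
Let $X=\Spec k[z_1,z_2]/(z_1z_2)$ be embedded in the plane, and let $t$ be the
class of $Z_1Z_2$ in $\cL=\cI/\cI^2$. Then $\cS(X)=k(z_2)[t]\times k(z_1)[t]$,
and $\cM$ is generated by $\cO_X^\times$ and the two sections
\[
\ini(Z_1)=(t/z_2,\ z_1),\qquad\ini(Z_2)=(z_2,\ t/z_1).
\]
Their product is $t$, and setting $t=0$ gives back $z_1$ and $z_2$.
\end{exa}

\end{document}
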